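\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\HH}{H_{\mathrm{H}}}
\newcommand{\HdR}{H_{\mathrm{dR}}}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\wt}{wt}

\begin{document}
\title{De Rham cohomology rings of classifying stacks of exceptional groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

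For a smooth affine group scheme $G$ over a commutative ring $k$, Totaro \cite{Tot} studied the Hodge cohomology ring $\HH^*(BG/k)=\bigoplus H^i(BG,\Omega^j)$ and the de Rham cohomology ring $\HdR^*(BG/k)$ of the classifying stack. By \cite[Corollary 2.2]{Tot},
\begin{equation}\label{bott}
H^{s+j}(BG,\Omega^j)\cong H^s(G,S^j(\mathfrak g^*)).
\end{equation}
We say that a class in this group has \emph{weight} $j$ and \emph{degree} $2j+s$.

Let $G$ be split reductive and $k=\F_p$. If $p$ is not a torsion prime for $G$, both rings are polynomial and agree with $H^*(BG_\CC,\F_p)$ \cite[Theorem 9.2]{Tot}. For arbitrary $p$, Kubrak and Prikhodko \cite{KP} proved that
\begin{equation}\label{ineq}
\dim \HdR^n(BG/\F_p)\ge \dim H^n(BG_\CC,\F_p),
\end{equation}
and Petrov \cite{Pet} proved that the Hodge spectral sequence degenerates. At the torsion prime $2$, the rings were computed by Totaro for $SO(n)$, by Primozic \cite{Pri} for $G_2$ and for $\Spin(n)$ with $n\le 11$, and by Kubrak and Scavia \cite{KS} for $PGL(4m+2)$ and $PSO(4m+2)$. The only exceptional group in this list is $G_2$.

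This paper treats the split simply connected groups $F_4$, $E_6$, $E_7$ and $E_8$. Our first result, Theorem \ref{model}, holds over every commutative ring $k$, and so at all torsion primes at once. It is an isomorphism of bigraded rings
\begin{equation}\label{main}
\HH^*(BG/k)\cong H^*(U,k[A]).
\end{equation}
Here $A$ is an explicit affine space of equations of del Pezzo surfaces, and $U$ is a unipotent group of coordinate changes, of dimension $3$, $3$, $5$ or $7$ respectively. We also show that the Hodge and de Rham cohomology of $BG$ are isomorphic as rings, for every split reductive group over a field of positive characteristic.

In characteristic $2$ we use \eqref{main} to determine the rings for $F_4$, $E_6$ and $E_7$. With $y_i$ of degree $i$, we obtain
\begin{align*}
\HdR^*(BF_4/\F_2)&\cong\F_2[y_4,y_6,y_7,y_{16},y_{24}],\\
\HdR^*(BE_6/\F_2)&\cong\frac{\F_2[y_4,y_6,y_7,y_{10},y_{18},y_{32},y_{34},y_{48}]}{(y_7y_{10},\ y_7y_{18},\ y_7y_{34},\ y_{34}^2+y_6y_{10}y_{18}y_{34}+y_{10}^2y_{48}+y_{18}^2y_{32})},\\
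\HdR^*(BE_7/\F_2)&\cong\F_2[y_4,y_6,y_7,y_{10},y_{11},y_{18},y_{19},y_{32},y_{34},y_{35},y_{48},y_{56}]/J,
\end{align*}
where $J$ is generated by the nine relations of Theorem \ref{e7}. The first two rings are isomorphic to the corresponding singular cohomology rings. The third is not. For $E_7$, inequality \eqref{ineq} first becomes strict in degree $32$, as it does for $\Spin(11)$, and the two rings have different Krull dimensions.

For $E_8$, formula \eqref{main} is valid in all degrees, but we extract generators and relations from it only through degree $33$ in characteristic $2$ (Theorem \ref{e8}). We do not have a presentation of the whole ring for $E_8$, and we do not work out presentations at the primes $3$ and $5$.

Over $\CC$, the link between Weyl group invariants, singularities of type $E$, and blow-ups of points on a cuspidal cubic is classical; see Tyurina \cite{Tyu} and Pinkham \cite{Pin}. Our proof carries that construction out over $\Z$ and keeps track of the automorphisms that appear in small characteristic. The closest integral result that we know is due to Shepherd-Barron \cite{SB}, who uses deformations of simple singularities to describe $H^*(G/B,\Z)$.

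\section{Preliminaries}

Let $G$ be split reductive over $\Z$, with Borel subgroup $B$, maximal torus $T$ and Weyl group $W$. Let $S$ be the symmetric algebra of $X^*(T)$, graded by weight, so that $\ft=\Spec S$ is the Lie algebra of $T$. The \v Cech nerve of the smooth cover $BB\to BG$ has terms
$$Y_n=[(G/B)^{n+1}/G]=[(G/B)^n/B].$$
Put $\mathcal C^n=\HH^*(Y_n/\Z)$. Descent from $T$ to $G$ is a standard tool in topology (see for example \cite{HS}). In Hodge cohomology it takes the following form.

\begin{proposition}\label{descent}
We have $H^i(Y_n,\Omega^j)=0$ for $i\ne j$, and $\mathcal C^0=S$. Through the first projection, $\mathcal C^n$ is a free $S$-module of rank $|W|^n$ with $\mathcal C^n/S_+\mathcal C^n=\HH^*((G/B)^n/\Z)$. For every commutative ring $k$, there is a ring isomorphism
$$\HH^*(BG/k)\cong H^*(\mathcal C^\bullet\otimes k)$$
taking $H^{s+j}(BG,\Omega^j)$ to the weight $j$ part of $H^s$.
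\end{proposition}

\begin{proof}
Let $B_u$ be the unipotent radical of $B$. Then $H^*(B,S(\mathfrak b^*))$ is computed by the $T$-invariants of the Hochschild complex $O(B_u)^{\otimes\bullet}\otimes S(\mathfrak b^*)$. Each term is a polynomial ring over $S$ in variables on which $T$ acts by negatives of roots of $B_u$. The invariants therefore form the constant cosimplicial ring $S$. By \eqref{bott}, this settles the case $n=0$.

Over every field, the Hodge cohomology of $(G/B)^n$ is its Chow ring tensored with that field \cite{Sri}. Hence over $\Z$ it is free of rank $|W|^n$ and lies in the groups $H^j(\Omega^j)$. The group $B$ acts trivially on it, since rationally it is generated by Chern classes of equivariant line bundles. The cohomology of $\Omega^j$ on $Y_n$ is that of the $j$th exterior power of the cotangent complex \cite[Section 2.1]{KS}. This has a multiplicative filtration with quotients $S^a(\mathfrak b^*)[-a]\otimes\Omega^{j-a}_{(G/B)^n}$. By the case $n=0$, the cohomology of such a quotient is $S_a\otimes H^{j-a}((G/B)^n,\Omega^{j-a})$, placed in degree $j$. The assertions about $Y_n$ follow.

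These groups are free over $\Z$, so their formation commutes with base change to $k$. For each $j$, the descent spectral sequence for $\Omega^j$ has a single nonzero row. Since it is compatible with products, the last assertion follows.
\end{proof}

The next proposition is a multiplicative refinement of Petrov's degeneration theorem. Its proof shows that $BG$ is ordinary in the sense of Bloch and Kato \cite{BK}.

\begin{proposition}\label{derham}
Let $k$ be a field of characteristic $p>0$. Then $\HdR^*(BG/k)\cong\HH^*(BG/k)$ as graded $k$-algebras.
\end{proposition}

\begin{proof}
We may take $k=\F_p$. Let $\mathcal B^j\subset\mathcal Z^j\subset\Omega^j$ be the \'etale sheaves of exact and closed forms on smooth $\F_p$-schemes. The differential and the Cartier operator give exact sequences
$$0\to\mathcal Z^j\to\Omega^j\to\mathcal B^{j+1}\to0,\qquad 0\to\mathcal B^j\to\mathcal Z^j\to\Omega^j\to0.$$
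Take cohomology on $Y_n$, where $H^i(\Omega^j)=0$ for $i\ne j$. For $i<j$, the group $H^i(\mathcal B^j)$ injects into $H^i(\mathcal Z^j)$, which is a quotient of $H^{i-1}(\mathcal B^{j+1})$. By induction on $i$, we get $H^i(\mathcal B^j)=0$ for $i<j$.

Suppose that $H^*(\mathcal B^j)=0$, as holds for $j=0$. The second sequence gives $H^i(\mathcal Z^j)=0$ for $i>j$, and then the first gives $H^i(\mathcal B^{j+1})=0$ for $i\ge j+1$. Hence $H^*(\mathcal B^{j+1})=0$. So every $\mathcal B^j$ has zero cohomology on every $Y_n$, and by descent also on $BG$.

The algebra $\bigoplus\mathcal Z^j[-j]$ is a subalgebra of both $(\Omega^*,d)$ and $(\Omega^*,0)$. In each case the quotient complex is $\bigoplus\mathcal B^{j+1}[-j]$ with zero differential. Both inclusions therefore induce ring isomorphisms on the cohomology of $BG$.
\end{proof}

From now on $G$ is simply connected of exceptional type. Every root is then primitive in $X^*(T)$, so the product $\Delta\in S$ of the positive roots is not divisible by any prime number. Consider the cosimplicial ring
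$$\mathcal Q^n=S_\Q\otimes_{S_\Q^W}\cdots\otimes_{S_\Q^W}S_\Q\qquad(n+1\text{ factors}).$$
Let $\mathcal D^\bullet$ be a cosimplicial ring with $\mathcal D^0=S$, and regard $\mathcal D^n$ as an $S$-algebra through the first vertex. We call $\mathcal D^\bullet$ \emph{admissible} if for all $n$:
\begin{enumerate}
\item[(a)] $\mathcal D^n$ is a finite free $S$-module;
\item[(b)] the $n+1$ vertex maps induce an isomorphism $\mathcal Q^n\cong\mathcal D^n\otimes\Q$;
\item[(c)] $\mathcal D^n[1/\Delta]$ is \'etale over $S[1/\Delta]$.
\end{enumerate}
As in the localization method of \cite{GKM}, freeness lets us recognize such a ring in codimension one.

\begin{proposition}\label{unique}
Every admissible cosimplicial ring is isomorphic to $\mathcal C^\bullet$, by a unique isomorphism that is the identity on $S$.
\end{proposition}

\begin{proof}
Since $S$ is factorial, $S=S_\Q\cap S[1/\Delta]$. By (a) and (b), it follows that $\mathcal D^n=\mathcal Q^n\cap\mathcal D^n[1/\Delta]$ inside $\mathcal Q^n[1/\Delta]$. By (c), the ring $\mathcal D^n[1/\Delta]$ is normal, so it is the integral closure of $S[1/\Delta]$ in $\mathcal Q^n[1/\Delta]$. Thus all admissible rings have the same image in $\mathcal Q^\bullet$.

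It remains to check (b) and (c) for $\mathcal C^\bullet$. The vertex maps agree on $S_\Q^W=\HH^*(BG/\Q)$. Their images generate $\mathcal C^n\otimes\Q$, by Borel's description of the rational cohomology of $G/B$ and Nakayama's lemma. Comparing ranks gives (b).

The proof of Proposition \ref{descent} also identifies $\mathcal C^n$ with the Hodge cohomology of $[(G/B)^n/T]$. Restriction to the $T$-fixed sections gives a homomorphism $\mathcal C^n\to\prod_{W^n}S$. Each fixed section is the origin of an open cell on which $T$ acts linearly. The product of the classes of the coordinate hyperplanes, taken with supports, is a class supported on that section. It extends to $[(G/B)^n/T]$ by excision. Its restriction is $\pm\Delta^n$ at the given section and $0$ at the others. The homomorphism is therefore surjective after inverting $\Delta$, and hence bijective by comparison of ranks. This proves (c).
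\end{proof}

\begin{corollary}\label{ss}
There is a spectral sequence of algebras
$$E_2^{s,2j}=H^{s+j}(BG_{\F_p},\Omega^j)\Rightarrow H^{s+2j}(BG_\CC,\F_p)$$
whose odd rows are zero. Its edge map to $E_2^{0,*}\subset S\otimes\F_p$ is restriction to $BT_\CC$.
\end{corollary}

\begin{proof}
The equivariant singular cohomology rings $H^*_{G_\CC}((G/B)_\CC^{\bullet+1},\Z)$ satisfy (a), because $BT_\CC$ and $(G/B)_\CC$ have free cohomology concentrated in even degrees. They satisfy (b) and (c) by the argument just given. So they form the cosimplicial ring $\mathcal C^\bullet$, and the topological descent spectral sequence has the stated $E_2$ page.
\end{proof}

\section{Exceptional groups over $\Z$}

For $G$ of type $E_r$, give the variables $x,y,z$ two gradings, called \emph{order} and \emph{weight}, and define $f=f_\infty+m$ by the following table.
$$\begin{array}{c|c|c|c|c}
 & f_\infty & m & \text{orders of }x,y,z & \text{weights of }x,y,z\\ \hline
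E_6 & x^3-y^2z & z^2 & 1,1,1 & 4,3,6\\
E_7 & z^2-xy^3 & x^3 & 1,1,2 & 6,4,9\\
E_8 & z^2-x^3 & y^5 & 2,1,3 & 10,6,15
\end{array}$$
The polynomial $f_\infty$ has order $\delta=3,4,6$, and $f$ has weight $12,18,30$, respectively. The monomial $m$ has order $\delta-1$, and it is the only monomial of order less than $\delta$ and weight at least $\wt f$.

Let $A$ be the affine space over $\Z$ of polynomials $f+\sum a_\mu\mu$, where $\mu$ runs over the monomials other than $m$ of order less than $\delta$. Give $a_\mu$ the weight $\wt f-\wt\mu$. Let $U$ be the group of substitutions that add to each variable a linear combination of monomials of smaller order. Those monomials also have smaller weight than the variable. So $U$ acts on $A$, and the coordinates of $U$ have positive weights for which the action is homogeneous.

To define $A$ for $F_4$, write the general point of $A$ in type $E_6$ as
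\begin{equation}\label{cubic}
f+a_2xz+h_3yz+a_4x^2+h_5xy+a_6z+b_6y^2+q_8x+h_9y+q_{12}.
\end{equation}
The substitution $(x,y,z)\mapsto(x+b,y+g,z+c)$ fixes $h_5$ and acts by
$$h_3\mapsto h_3-2g,\qquad b_6\mapsto b_6-c,\qquad h_9\mapsto h_9-2gc+h_3c+h_5b+2b_6g.$$
It therefore adds $h_5b$ to $h_9+h_3b_6$. For $F_4$ we take the same group $U$ as for $E_6$, and we let $A$ be the $U$-stable affine space defined by $h_5=h_9+h_3b_6=0$.

The coordinates of $A$ and $U$ have the following weights.
$$\begin{array}{c|l|l}
 & A & U\\ \hline
F_4 & 2,3,4,6,6,8,12 & 3,4,6\\
E_6 & 2,3,4,5,6,6,8,9,12 & 3,4,6\\
E_7 & 2,3,4,5,6,6,8,9,10,12,14,18 & 3,4,5,6,9\\
E_8 & 2,3,4,5,6,8,9,10,12,14,15,18,20,24,30 & 3,4,5,6,9,10,15
\end{array}$$
In each row, deleting the second list from the first leaves the fundamental degrees of $W$.

\begin{theorem}\label{model}
Let $G$ be split and simply connected of type $F_4$, $E_6$, $E_7$ or $E_8$. For every commutative ring $k$, there is an isomorphism of $k$-algebras
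$$\HH^*(BG/k)\cong H^*(U_k,k[A])$$
taking $H^{s+j}(BG,\Omega^j)$ to the weight $j$ part of $H^s(U_k,k[A])$.
\end{theorem}

We will construct a finite flat cover $\ft\to[A/U]$ whose \v Cech nerve is admissible. Until the end of the proof of Lemma \ref{rational}, assume that $G$ has type $E_r$, and put $d=9-r$.

Let $\Z\ell\oplus\bigoplus_{i=1}^r\Z e_i$ be the Picard lattice of the plane blown up $r$ times, with canonical class $K=-3\ell+\sum e_i$. The root lattice of $E_r$ is $K^\perp$, and the weight lattice is the quotient of the Picard lattice by $\Z K$. Writing $\eta$ and $u_i$ for the images of $\ell$ and $e_i$, we have
$$S=\Z[\eta,u_1,\dots,u_r]/(u_1+\dots+u_r-3\eta).$$

Let $C$ be the cuspidal cubic over $\Z$. Its smooth locus is $\Ga$, with coordinate $u$ and origin $o$, and $u\mapsto O([u]-o)$ is an isomorphism $\Ga\cong\operatorname{Pic}^0(C)$. Embed $C_S$ in $\mathbb P^2_S$ by the line bundle $O(2o+[\eta])$, that is, by
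$$u\mapsto(u:1:u^3-\eta u^2).$$
Blow up the sections $u_1,\dots,u_r$ in turn, each time on the strict transform of $C_S$. We obtain a smooth projective family $X\to\ft$ containing $C_S$ as a relative anticanonical divisor. The classes $\ell$ and $e_i$ restrict to $O(2o+[\eta])$ and $O([u_i])$. In particular, $O_X(C)$ restricts to $O_C(d\cdot o)$.

Let $R=\bigoplus_{n\ge0}H^0(X,O(nC))$, graded by the order $n$, and let $w\in R_1$ be the equation of $C$. We have $H^1(X,O)=0$, and $H^1(C,O(dn\cdot o))=0$ for $n\ge1$. By induction $H^1(X,O(nC))=0$ for $n\ge0$, so
$$R/wR=\bigoplus_{n\ge0}H^0(C_S,O(dn\cdot o)).$$
The same argument applies after any base change, so the formation of $R$ commutes with base change.

An element of $R_n$ is a ternary form $\Phi$ of degree $3n$, and its restriction to $C$ is represented by
$$\Phi(u,1,u^3-\eta u^2)\Big/\prod_i(u-u_i)^n.$$
In this description, $H^0(C_S,O(dn\cdot o))$ consists of the polynomials in $u$ of degree at most $dn$ with no term in $u^{dn-1}$. It follows that $R/wR=S[x,y,z]/(f_\infty)$, where
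$$(x,y,z)=(u,1,u^3),\quad(u^2,1,u),\quad(1,u,1)\qquad\text{for }r=6,7,8,$$
placed in the orders given in the first table.

The construction is $\Gm$-equivariant when $u,u_i,\eta$ have weight $1$ and the coordinates of the plane have weights $1,0,3$. Shift the weights on $R_n$ by $-3n$, so that $w$ has weight $0$. Then $u^i\in(R/wR)_n$ has weight $i+(r-3)n$, which gives $x,y,z$ the weights in the table. Choose homogeneous lifts of $x,y,z$ to $R$. As $w$ is a nonzerodivisor, $R$ is the quotient of $S[w,x,y,z]$ by a single relation, which is homogeneous for both gradings and congruent to $f_\infty$ modulo $w$. At $w=1$ it reads
$$f_\infty+\epsilon m+\sum a_\mu\mu,\qquad \epsilon\in\Z,\quad a_\mu\in S_{\wt f-\wt\mu}.$$

Over any field $k$, the ring $k[x,y,z]/(f_\infty+\epsilon m)$ is the ring of functions on the smooth surface $X_0\setminus C$, so it is normal. The surface $f_\infty=0$ is singular along a line, so $\epsilon\ne0$ in $k$. Hence $\epsilon=\pm1$. Replacing $w$ by $\epsilon w$, we may assume that $\epsilon=1$. The relation now defines a $\Gm$-equivariant morphism
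$$\varphi:\ft\to A,\qquad\varphi(0)=f.$$
For points $t,t'$ of $\ft$ with values in any ring, an element of $U$ carrying $\varphi(t')$ to $\varphi(t)$ is the same as an order-preserving isomorphism $R_{t'}\cong R_t$ that fixes $w$ and is the identity modulo $w$.

We use the following facts about del Pezzo surfaces over an algebraically closed field \cite{Dem}. Since $C$ is irreducible and $C^2=d>0$, each fiber $X_t$ is a weak del Pezzo surface. The morphism $X_t\to\Proj R_t$ is the minimal resolution. It contracts exactly the $(-2)$-curves, whose classes are roots. If there are no $(-2)$-curves, then for every $\sigma\in W$ the classes $\sigma e_i$ are represented by disjoint $(-1)$-curves, and $|\sigma\ell|$ is the morphism to $\mathbb P^2$ that contracts them.

A $(-2)$-curve is disjoint from $C$, so the corresponding root vanishes at $t$. Thus $X_t$ has no $(-2)$-curves when $\Delta(t)\ne0$.

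\begin{lemma}\label{finite}
The morphism $\psi:U\times\ft\to A$, $(g,t)\mapsto g\varphi(t)$, is finite and faithfully flat. It is \'etale where $\Delta\ne0$.
\end{lemma}

\begin{proof}
Suppose that $g\varphi(t)=f$ over an algebraically closed field $k$. Passing to minimal resolutions, we get an isomorphism $X_t\cong X_0$ that is the identity on $C$. Every line bundle on $X_0$ restricts to a multiple of $o$ on $C$. The same then holds on $X_t$, so $t=0$ and $g$ fixes $f$.

The surface $f=0$ is normal and $\Gm$-stable, so the origin is its only singular point. Hence $g$ has no constant terms. For $E_6$ this means that $g=1$. Otherwise $g$ is $(x,y,z)\mapsto(x+ay,y,z+\gamma(x,y))$, with $a=0$ for $E_7$, and
$$2z\gamma+\gamma^2=(x+ay)^3-x^3.$$
If $2\ne0$ in $k$, this gives $\gamma=0$ and then $a=0$. If $2=0$, the coefficient of $x^2y$ gives $a=0$, and then $\gamma=0$. So $g=1$.

Thus $\psi$ is a homogeneous map of positively graded affine spaces for which the inverse image of the origin is, as a set, the origin. By the graded Nakayama lemma, $\psi$ is finite. Its source and target are smooth over $\Z$ of the same relative dimension, so it is faithfully flat.

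For the last assertion, it suffices to show that $d\psi$ is injective at each geometric point $(1,t)$ with $\Delta(t)\ne0$. Let $(g,t')$ be a lift of this point to $k[\varepsilon]/(\varepsilon^2)$ with $g\varphi(t')=\varphi(t)$. Since $C$ is ample on $X_t$, we have $X_{t'}=\Proj R_{t'}$. So $g$ gives an isomorphism $X_{t'}\cong X_t\otimes k[\varepsilon]$ that is the identity on $C$ and on the closed fiber. Because $H^1(X_t,O)=0$, it preserves the classes $\ell$ and $e_i$. Restricting them to $C$ gives $t'=t$. The isomorphism is now a vector field on $X_t$ that vanishes on $C$. Such a vector field is zero, since $T_{X_t}(-C)\cong\Omega^1_{X_t}$ and $X_t$ is rational. Therefore $g=1$.
\end{proof}

\begin{lemma}\label{rational}
The morphism $\varphi$ induces an isomorphism $\Spec S_\Q^W\cong[A/U]_\Q$.
\end{lemma}

\begin{proof}
By the last proof, the stabilizer of $f$ in $U_\Q$ is trivial. Choose a graded affine subspace $V\subset A_\Q$ through $f$, complementary to the tangent space of the orbit. The homogeneous map $U_\Q\times V\to A_\Q$ has invertible differential at the origin, so it is an isomorphism. Thus $[A/U]_\Q=V$. The weights of $V$ are the fundamental degrees, whose product is $|W|$. So $\ft_\Q\to V$ is finite of degree $|W|$. As $V$ is normal, it is enough to prove that this map is $W$-invariant.

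Take $t\in\ft(\CC)$ with $\Delta(t)\ne0$, and $\sigma\in W$. Each curve $\sigma e_i$ meets $C$ once, at a smooth point. Contracting these curves identifies $X_t$ with $X_{t\circ\sigma}$, by an isomorphism that is the identity on $C$. The induced isomorphism of the rings $R$ fixes $w$ and acts on $(R/wR)_n$ by $c^n$ for some $c\in\CC^*$. It is therefore the composite of this scaling of the variables with an element of $U$. Elements of $U$ do not change the terms of top weight, and the scaling sends $f$ to $c^\delta f_\infty+c^{\delta-1}m$. This must be a multiple of $f$, so $c=1$. Hence $\varphi(t)$ and $\varphi(t\circ\sigma)$ lie in one $U$-orbit. Such points $t$ are dense, which proves the invariance.
\end{proof}

\begin{proof}[Proof of Theorem \ref{model}]
We first extend the two lemmas to $F_4$. Its Cartan subalgebra $\ft'$ is the subspace of the Cartan subalgebra of $E_6$ fixed by the diagram automorphism. Roots of $E_6$ restrict to roots of $F_4$, and every element of $W(F_4)$, including $-1$, is induced by an element of $W(E_6)$. By Lemma \ref{rational}, the points $\varphi(t)$ and $\varphi(-t)$ lie in one $U$-orbit for $t\in\ft'(\CC)$. The invariant $h_5$ has odd weight, so it vanishes on $\varphi(\ft')$. The function $h_9+h_3b_6$ has odd weight and is invariant where $h_5=0$, so it vanishes on $\varphi(\ft')$ too.

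Thus $\varphi$ maps $\ft'$ into the space $A$ for $F_4$, and it does so over $\Z$ because $\ft'$ is flat. The restriction of $\psi$ is finite, and it is unramified away from the root hyperplanes of $F_4$. Its source and target are smooth of relative dimension $7$, so Lemma \ref{finite} holds for $F_4$. The first paragraph of the proof of Lemma \ref{rational} applies unchanged, and the required invariance is inherited from $E_6$.

Now let $G$ have any of the four types, and put $M=[A/U]$. The base change of $\ft\to M$ to $A$ is $\psi$, so $\ft\to M$ is finite and faithfully flat. Let $\Spec\mathcal D^\bullet$ be its \v Cech nerve. Flat descent gives
$$H^*(U_k,k[A])=H^*(M_k,O)=H^*(\mathcal D^\bullet\otimes k).$$
The $S$-module $\mathcal D^n$ is graded, finite and flat, hence free. Condition (b) is Lemma \ref{rational}. It implies that all vertex maps agree on the $W$-invariant element $\Delta^2$. So inverting $\Delta$ at the first vertex inverts it at every vertex, and (c) follows from Lemma \ref{finite}. Hence $\mathcal D^\bullet$ is admissible. Propositions \ref{unique} and \ref{descent} complete the proof; the isomorphism preserves weights because both rings are graded subrings of $\mathcal Q^\bullet$.
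\end{proof}

\begin{remark}
There is a model of the same kind for $G_2$. Let $A$ be the space of pairs $(a_2,\ z^2+h_3z+a_6)$, with $U=\Ga$ translating $z$. The subgroup $SL(3)$ gives invariants $c_2,c_3\in S$, and we take $\varphi=(c_2,\ z^2+c_3z)$. Both lemmas follow at once from the theory of symmetric polynomials. Lemma \ref{complex} below then recovers the ring $k[y_4,y_6,y_7]$ of \cite{Pri}.
\end{remark}

\section{$F_4$ and $E_6$}

In the rest of the paper, $k$ is a field of characteristic $2$. A generator $y_{2j}$ lies in $H^j(BG,\Omega^j)$, and a generator $y_{2j+1}$ lies in $H^{j+1}(BG,\Omega^j)$. By Proposition \ref{derham}, we only need to compute Hodge cohomology. We use the following standard description of group cohomology (compare \cite[I.4]{Jan}).

\begin{lemma}\label{complex}
Let $\Lambda$ be a commutative $k$-algebra, and let $L=\Ga^n$ over $\Lambda$, with coordinates $g_i$. Given $h_i\in\Lambda$, let $\Gamma\subset L$ be defined by $g_i^2=h_ig_i$.
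\begin{enumerate}
\item[(i)] If $L$ acts on a $\Lambda$-algebra $N$, and on new variables by $p_i\mapsto p_i+g_i^2+h_ig_i$, then $H^*(L,N[p_1,\dots,p_n])\cong H^*(\Gamma,N)$ as rings.
\item[(ii)] Let $\gamma$ run over the functions $g_i$, so that the squarefree monomials in the $\gamma$ form a basis of $O(\Gamma)$. For a $\Gamma$-module $N$, let $\partial_\gamma$ be the coefficient of $\gamma$ in the coaction. Then $H^*(\Gamma,\Lambda)$ is the polynomial ring on the classes $[\gamma]\in H^1$. As a module over it, $H^*(\Gamma,N)$ is the cohomology of $N\otimes_\Lambda H^*(\Gamma,\Lambda)$ with differential $D=\sum[\gamma]\partial_\gamma$.
\item[(iii)] Statement (ii) also holds for $L$, with $\gamma$ running over all the functions $g_i^{2^a}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $N[p_1,\dots,p_n]=N\otimes O(L/\Gamma)$, so (i) is Shapiro's lemma. In (ii) and (iii), the functions $\gamma$ are additive. The coordinate ring is therefore the tensor product of the coalgebras $\Lambda\oplus\Lambda\gamma$, which are dual to $\Lambda[\partial_\gamma]/(\partial_\gamma^2)$. The tensor product of the usual periodic resolutions gives the stated complex.
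\end{proof}

\begin{theorem}\label{e6}
We have
$$\HdR^*(BF_4/k)\cong\HH^*(BF_4/k)\cong k[y_4,y_6,y_7,y_{16},y_{24}].$$
The ring $\HdR^*(BE_6/k)\cong\HH^*(BE_6/k)$ is the quotient of $k[y_4,y_6,y_7,y_{10},y_{18},y_{32},y_{34},y_{48}]$ by the relations
$$y_7y_{10}=y_7y_{18}=y_7y_{34}=0,\qquad y_{34}^2+y_6y_{10}y_{18}y_{34}=y_{10}^2y_{48}+y_{18}^2y_{32}.$$
\end{theorem}

\begin{proof}
In \eqref{cubic}, translating $x$ by $b$ and $z$ by $c$ adds $(b,c)$ to $(a_4,b_6)$, and translating $y$ fixes these two coordinates. So $[A/U]$ is the quotient of the subspace $a_4=b_6=0$ by the translations $y\mapsto y+g$. On this subspace they fix $a_2,h_3,h_5,h_9$ and act by
$$a_6\mapsto a_6+g^2+h_3g,\qquad q_8\mapsto q_8+h_5g,\qquad q_{12}\mapsto q_{12}+h_9g.$$
By Theorem \ref{model} and Lemma \ref{complex}, we must compute the cohomology of the group $g^2=h_3g$ with coefficients in $N=k[a_2,h_3,h_5,h_9,q_8,q_{12}]$. Put $y_7=[g]$. For $F_4$ we set $h_5=h_9=0$. The action is then trivial, and the cohomology is $k[a_2,h_3,q_8,q_{12},y_7]$.

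For $E_6$, the elements $n_{16}=q_8^2+h_3h_5q_8$ and $n_{24}=q_{12}^2+h_3h_9q_{12}$ are invariant. The ring $N$ is free over $\Lambda=k[a_2,h_3,h_5,h_9,n_{16},n_{24}]$ with basis $1,q_8,q_{12},q_8q_{12}$, and
$$\partial q_8=h_5,\qquad\partial q_{12}=h_9,\qquad\partial(q_8q_{12})=v:=h_5q_{12}+h_9q_8+h_3h_5h_9.$$
Hence $\ker\partial=\Lambda\oplus\Lambda v$ and $\operatorname{im}\partial=(h_5,h_9)\Lambda\oplus\Lambda v$. It follows that $H^0=\Lambda\oplus\Lambda v$, that $y_7v=0$, and that $H^s=y_7^s\cdot\Lambda/(h_5,h_9)$ for $s>0$. Finally,
$$v^2+h_3h_5h_9v=h_5^2n_{24}+h_9^2n_{16}.$$
Naming each generator by its degree gives the presentation.
\end{proof}

Borel \cite{Bor} showed that $H^*(B(F_4)_\CC,\F_2)$ is polynomial on generators of degrees $4,6,7,16,24$. The singular cohomology for $E_6$ was computed by Kono and Mimura \cite{KM}; the comparison below needs only Borel's result.

\begin{corollary}
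For $G=F_4$ or $E_6$, the graded rings $\HdR^*(BG/\F_2)$ and $H^*(BG_\CC,\F_2)$ are isomorphic.
\end{corollary}

\begin{proof}
For $F_4$ this is immediate, and counting dimensions shows that the spectral sequence of Corollary \ref{ss} degenerates. A map of admissible cosimplicial rings is determined by its effect on $S$. So the map of $E_2$ pages induced by $F_4\subset E_6$ is the one induced by the inclusion of the spaces $A$. It fixes $y_4,y_6,y_7$ and sends $y_{32},y_{48}$ to $y_{16}^2,y_{24}^2$. It is therefore injective on the columns $s>0$, and the spectral sequence for $E_6$ degenerates too.

Lift the generators to singular cohomology. For $s>0$, the $s$th step of the filtration is $y_7^sP$, where $P$ is the polynomial ring on the lifts of $y_4,y_6,y_7,y_{32},y_{48}$. For $i=10,18,34$ we have $y_7y_i\in y_7^2P$, so we can change the lift of $y_i$ to make $y_7y_i=0$. The two sides of the last relation then differ by an element of $y_7P$ that is killed by $y_7$. Such an element is zero. The lifts thus satisfy all the relations and define the required isomorphism.
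\end{proof}

\section{$E_7$}

\begin{theorem}\label{e7}
The ring $\HdR^*(BE_7/k)\cong\HH^*(BE_7/k)$ is the quotient of
$$k[y_4,y_6,y_7,y_{10},y_{11},y_{18},y_{19},y_{32},y_{34},y_{35},y_{48},y_{56}]$$
by the six $2\times2$ minors of
$$\begin{pmatrix}y_6&y_{10}&y_{18}&y_{34}\\ y_7&y_{11}&y_{19}&y_{35}\end{pmatrix}$$
and the three relations
\begin{align*}
y_{34}^2+y_6y_{10}y_{18}y_{34}&=y_6^2y_{56}+y_{10}^2y_{48}+y_{18}^2y_{32},\\
y_{34}y_{35}+y_6y_{10}y_{18}y_{35}&=y_6y_7y_{56}+y_{10}y_{11}y_{48}+y_{18}y_{19}y_{32},\\
y_{35}^2+y_7y_{10}y_{18}y_{35}&=y_7^2y_{56}+y_{11}^2y_{48}+y_{19}^2y_{32}.
\end{align*}
It is Cohen--Macaulay of Krull dimension $8$.
\end{theorem}

\begin{proof}
Put $(\xi_3,\xi_5,\xi_9)=(x,y,1)$, and write the general point of $A$ as
$$f+a_2x^2y+a_4xy^2+a_6y^3+z\sum_ih_i\xi_i+\sum_ip_i\xi_i^2+\sum_{i<j}q_{ij}\xi_i\xi_j.$$
We set $q_{ji}=q_{ij}$; this coordinate has weight $i+j$. Translating $y$ by $c$ and $x$ by $b$ adds $(c,b)$ to $(a_4,a_6)$, and the substitutions $z\mapsto z+\sum g_i\xi_i$ fix these two coordinates. So $[A/U]$ is the quotient of the subspace $a_4=a_6=0$ by $\Ga^3$, which fixes $a_2$ and the $h_i$ and acts by
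$$p_i\mapsto p_i+g_i^2+h_ig_i,\qquad q_{ij}\mapsto q_{ij}+g_ih_j+g_jh_i.$$
By Theorem \ref{model} and Lemma \ref{complex}, our ring is $H=H^*(\Gamma,N)$, where $N=k[a_2,h_i,q_{ij}]$ and $\Gamma$ is defined by $g_i^2=h_ig_i$.

The elements $n_{ij}=q_{ij}^2+h_ih_jq_{ij}$ are $\Gamma$-invariant. Put $\lambda_i=[g_i]$, and let $P=k[a_2,h_i,n_{ij},\lambda_i]$, a polynomial ring in ten variables. The complex of Lemma \ref{complex} is a free $P$-module on the eight squarefree monomials in the $q_{ij}$. Put $\nu=h_3h_5h_9$. For $\{i,j,l\}=\{3,5,9\}$, expanding the coaction gives
$$Dq_{ij}=m_{ij}:=\lambda_ih_j+\lambda_jh_i,\qquad D(q_{il}q_{jl})=m_{il}q_{jl}+m_{jl}q_{il}+\nu\lambda_l.$$
In general, $D$ lowers the number of factors $q_{ij}$, and the part that lowers it by exactly one is the Koszul differential of the three elements $m_{ij}$. Define
$$v=\nu+\sum_lh_lq_{ij},\qquad v'=\sum_l\lambda_lq_{ij},$$
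where in each summand $\{i,j\}$ is the complement of $l$. Then $Dv=Dv'=0$, and
\begin{equation}\label{boundary}
D(q_{il}q_{jl})=h_lv'+\lambda_lv.
\end{equation}

The $m_{ij}$ are the maximal minors of a generic $2\times3$ matrix. They generate a prime ideal $I\subset P$ of height $2$, so their Koszul homology $H_a$ vanishes for $a\ge2$. Filtering by the number of factors $q_{ij}$ therefore gives an exact sequence of $P$-modules
$$0\to P/I\to H\to H_1\to0.$$
By the Hilbert--Burch theorem, $P/I$ has projective dimension $2$, and the Koszul $1$-cycles form a free module with basis $v+\nu$, $v'$. By \eqref{boundary}, the classes of $v$ and $v'$ in $H$ satisfy the three defining relations of $H_1$. So the sequence splits, and $H$ is the $P$-module generated by $1,v,v'$ subject only to
\begin{equation}\label{linear}
m_{ij}\cdot1=0,\qquad h_lv'+\lambda_lv=0.
\end{equation}

Since $H_2=H_3=0$, the Koszul complex gives a resolution $0\to P\to P^3\to P^2\to H_1\to0$. Thus $H$ is killed by $I$ and has projective dimension $2$ over $P$. By the Auslander--Buchsbaum formula, it is Cohen--Macaulay of dimension $8$, and $I$ is its only associated prime. In particular, $h_3$ is a nonzerodivisor on $H$.

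It remains to find the products of $v$ and $v'$. In $N$ we compute
$$v^2=\nu^2+\sum_lh_l^2(n_{ij}+h_ih_jq_{ij})=\nu v+\sum_lh_l^2n_{ij}.$$
In $H[1/h_3]$, put $\theta=\lambda_3/h_3$. By \eqref{linear}, we have $\lambda_l=\theta h_l$ and $v'=\theta v$. Multiplying the last identity by $\theta$ and by $\theta^2$ gives
$$vv'=\nu v'+\sum_lh_l\lambda_ln_{ij},\qquad v'^2=\lambda_3h_5h_9v'+\sum_l\lambda_l^2n_{ij}.$$
These identities hold in $H$, since $H$ injects into $H[1/h_3]$. The $P$-algebra defined by \eqref{linear} and these three product formulas is spanned by $1,v,v'$, so the module presentation shows that it is isomorphic to $H$. Naming each generator by its degree, with $v=y_{34}$ and $v'=y_{35}$, gives the theorem.
\end{proof}

The singular cohomology for $E_7$ was studied by Kono, Mimura and Shimada \cite{KMS}. We can compare the two rings directly.

\begin{corollary}
For $G=E_7$ and $p=2$, inequality \eqref{ineq} is an equality for $n\le31$, while
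$$\dim\HdR^{32}(BG/\F_2)=\dim H^{32}(BG_\CC,\F_2)+1.$$
The de Rham and singular cohomology rings have Krull dimensions $8$ and $7$ respectively.
\end{corollary}

\begin{proof}
In the spectral sequence of Corollary \ref{ss}, every nonzero differential lands in a column $s\ge3$. These columns vanish in degrees below $21$. The generators of degree below $32$ have degree at most $19$, so they are permanent cycles. For the first two assertions, it is therefore enough to show that $y_{32}$ is not a permanent cycle.

Let $Z\cong\mu_2$ be the center of $\Spin(11)\subset\Spin(12)\subset G$, chosen so that $Z\subset T$. By \cite[Section 12]{Tot}, the ring of invariant functions on the Lie algebra of $\Spin(11)$ is generated by four functions pulled back from $SO(11)$ and one of weight $16$. So a $G$-invariant function vanishes on the line $\operatorname{Lie}Z$ unless its weight is divisible by $16$. By Theorem \ref{e7}, the ring $O(\mathfrak g)^G$ has generators of weights $2,3,5,9,16,17,24,28$. They cannot all vanish on this line, because $O(\mathfrak g)^G=O(\ft)^W$ \cite[Theorem 1.1]{CR} and $O(\ft)$ is finite over this ring. Hence $y_{32}$ is nonzero on $\operatorname{Lie}Z$.

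Restriction to $\operatorname{Lie}Z$ and restriction from $H^*(BT_\CC,\F_2)$ to $H^{2*}(BZ_\CC,\F_2)$ are the same map, induced by $X^*(T)\to X^*(Z)$. If $y_{32}$ were a permanent cycle, some class in $H^{32}(BG_\CC,\F_2)$ would therefore be nonzero on $BZ_\CC$. This is impossible: by Quillen \cite{Q1}, the ring $H^*(B\Spin(11)_\CC,\F_2)$ is generated by classes from $BSO(11)_\CC$ and one class of degree $64$.

Finally, the Krull dimension of $H^*(BG_\CC,\F_2)$ is the largest rank of an elementary abelian $2$-subgroup \cite{Q2}. For the simply connected group $E_7$, this rank is $7$ \cite{CS}.
\end{proof}

\section{$E_8$}

\begin{theorem}\label{e8}
Let $P=k[y_4,y_6,y_7,y_{10},y_{11},y_{13},y_{18},y_{19},y_{21},y_{25}]$, and let $I\subset P$ be generated by
\begin{align*}
\rho_{17}&=y_4y_{13}+y_6y_{11}+y_7y_{10}, & \rho_{25}&=y_4y_{21}+y_6y_{19}+y_7y_{18},\\
\rho_{29}&=y_4y_{25}+y_{10}y_{19}+y_{11}y_{18}, & \rho_{31}&=y_6y_{25}+y_{10}y_{21}+y_{13}y_{18},\\
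\rho_{32}&=y_7y_{25}+y_{11}y_{21}+y_{13}y_{19}, & \rho_{33}&=y_4^2y_{25}+y_6^2y_{21}+y_{10}^2y_{13}+y_4y_6y_{10}y_{13}.
\end{align*}
There is a ring homomorphism $P/I\to\HH^*(BE_8/k)\cong\HdR^*(BE_8/k)$ that is bijective in weights at most $16$, and hence in degrees at most $33$.
\end{theorem}

The first five relations are the Pl\"ucker relations of the Grassmannian of planes in $k^5$, in the coordinates $y_{2^i+2^j+1}$ for $0\le i<j\le4$. Compare the coproduct of $H^*(E_8,\F_2)$ in \cite{IKT}.

\begin{proof}
The substitution $x\mapsto x+ay$ adds $a$ to the coefficient of $x^2y$. That coefficient is fixed by the subgroup $U'$ of substitutions
$$(x,y,z)\mapsto(x+b,\ y+c,\ z+g_3y^2+g_5x+g_9y+g_{15}).$$
So we may set it equal to zero and replace $U$ by $U'$. The general polynomial becomes
$$f+z(h_3y^2+h_5x+h_9y+h_{15})+a_2xy^3+a_6y^4+a_8xy^2+a_{10}x^2+a_{12}y^3+a_{14}xy+\cdots,$$
where the omitted coefficients have weight at least $18$. The group $U'$ fixes $\Lambda=k[a_2,h_3,h_5,h_9]$, and it acts on the other displayed coefficients by
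\begin{align*}
a_6&\mapsto a_6+g_3^2+h_3g_3+c, & a_8&\mapsto a_8+h_5g_3+h_3g_5+a_2c,\\
a_{10}&\mapsto a_{10}+g_5^2+h_5g_5+b, & a_{12}&\mapsto a_{12}+h_9g_3+h_3g_9+a_2b,\\
h_{15}&\mapsto h_{15}+h_3c^2+h_5b+h_9c, & a_{14}&\mapsto a_{14}+h_9g_5+h_5g_9+a_2c^2.
\end{align*}
Let $N$ be the $\Lambda$-algebra generated by these six coefficients. By Theorem \ref{model}, the homomorphism $H^*(U',N)\to\HH^*(BE_8/k)$ is bijective in weights at most $16$. We work in this range from now on.

The group $U'$ is a central extension of $L=\Ga^5$, with coordinates $b,c,g_3,g_5,g_9$, by the group $\Ga$ with coordinate $g_{15}$. The latter acts trivially on $N$. Put
$$(y_4,y_6,y_{10},y_{18})=(a_2,h_3,h_5,h_9),\qquad(y_7,y_{11},y_{13},y_{19},y_{21},y_{25})=([g_3],[g_5],[c],[g_9],[b],[c^2]).$$
Composing two substitutions shows that the class of the extension is $[g_3][c^2]+[g_5][b]+[g_9][c]=\rho_{32}$.

We compute $H^*(L,N)$ by Lemma \ref{complex}(iii). Each of the six coefficients $a$ is translated by an additive function $\tau_a$ on $L$. The squarefree monomials in the elements $a^{2^i}$ form a $\Lambda$-basis of $N$. Filtering by the number of factors, we obtain the Koszul complex of the classes $[\tau_a^{2^i}]$ over $H^*(L,\Lambda)$. The classes belonging to $a_6$, $a_6^2$ and $a_{10}$ eliminate the variables $[g_3^2]$, $[g_3^4]$ and $[g_5^2]$. In our range, what remains is the Koszul complex over $P$ of the classes belonging to $a_8,a_{12},a_{14},h_{15},a_8^2$. These are
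$$\rho_{17},\quad\rho_{25},\quad\rho_{29},\quad\rho_{31},\quad\rho_{33}+y_6y_{10}\rho_{17},$$
of weights $8,12,14,15,16$.

The terms of this complex in homological degree at least $2$ have weight at least $20$. Suppose that
$$\alpha_1\rho_{17}+\alpha_2\rho_{25}+\alpha_3\rho_{29}+\alpha_4\rho_{31}+\alpha_5\rho_{33}=0$$
is a relation of weight at most $16$. The $\alpha_i$ have weight at most $8$, so they involve neither $y_{19}$ nor $y_{25}$. The coefficient of $y_{19}$ gives $\alpha_2y_6=\alpha_3y_{10}$. Since $\alpha_3$ has weight at most $2$, this forces $\alpha_2=\alpha_3=0$. The coefficient of $y_{25}$ then gives $\alpha_4y_6=\alpha_5y_4^2$. Since $\alpha_5$ is constant, we get $\alpha_4=\alpha_5=0$, and so $\alpha_1=0$. Thus there is no higher Koszul homology in our range, and
$$H^*(L,N)=P/(\rho_{17},\rho_{25},\rho_{29},\rho_{31},\rho_{33}).$$

In the Hochschild--Serre spectral sequence of the central extension, the part of weight at most $16$ off the bottom row is spanned by $[g_{15}]$. This class transgresses to $\rho_{32}$. The element $\rho_{32}$ is nonzero in $H^*(L,N)$, as we see by setting $y_4=y_6=y_{10}=y_{18}=0$. Hence $H^*(U',N)=P/I$ in weights at most $16$.
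\end{proof}

\begin{corollary}
For $G=E_8$ and $p=2$, inequality \eqref{ineq} is an equality for $n\le33$.
\end{corollary}

\begin{proof}
In Corollary \ref{ss}, the columns $s\ge3$ vanish in degrees below $21$, and the columns $s\ge4$ vanish in degrees below $28$. The generators with $s=0$ have degree at most $18$, and those with $s=1$ have degree at most $25$. So all ten generators are permanent cycles, and hence so is every class of degree at most $33$.
\end{proof}

\end{document}
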